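# A short proof that the sample mean is the optimal posted price

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller sees $n$ samples from an unknown distribution with monotone hazard rate and posts a price to a new buyer. Kleer, van Leeuwaarden and Noordenbos proved that the sample mean earns at least a fraction $(n/(n+1))^{n+1}$ of the buyer's expected value, and that no randomised rule guarantees more. Their proof of optimality constructs dual solutions to a doubly infinite linear program. We replace it by differentiating the probability of a sale once and applying $1+z\le e^z$. The equality case shows that the sample mean is the only optimal rule. The same method gives short proofs of their three theorems on $\lambda$-regular distributions, with one assumption removed and one constant improved.

## 1. The theorem and what is new

Let $F$ be a distribution on $[0,\infty)$ with density $f$, supported on an interval, and let $S=1-F$. It has *monotone hazard rate* (MHR) if $f/S$ is non-decreasing on its support.

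The seller observes independent samples $V_1,\dots,V_n\sim F$. A *pricing rule* is a price
$$P=p(V_1,\dots,V_n,\xi)\ge0,$$
where $p$ is any measurable function and $\xi$ is an independent uniform seed in $[0,1]$. This covers every randomised rule, since a Markov kernel can be sampled through its quantile function. The performance of the rule is
$$
T(P,F)=\frac{\mathbb E[P\,S(P)]}{\mathbb E V_1},
$$
its expected revenue divided by that of personalised pricing. A bar denotes an average over $i=1,\dots,n$.

**Theorem 1** (Kleer, van Leeuwaarden and Noordenbos [1]). *For every $n\ge1$,*
$$
\sup_P\ \inf_{F\ \mathrm{MHR}}T(P,F)=\Big(\frac n{n+1}\Big)^{n+1},
$$
*and the sample mean $P=\bar V$ attains the supremum.*

**Previous work.** If $F$ is known, the best guarantee is $1/e$; see [5]. Pricing from samples against the monopoly revenue, a different benchmark, is studied in [7, 8].

To my knowledge, the only previous proof of Theorem 1 is in [1, Section 3 and Appendix A]. Its hard half is the upper bound. That argument restricts to exponential distributions, writes an infinite linear program and derives its dual. It reduces the dual to one dimension by a simplex-volume computation. It then constructs a sequence of dual solutions, each a mixing measure together with a three-piece majorant, checks feasibility by three separate estimates, and passes to the limit.

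**What is new.**

- Section 2 is a complete proof of Theorem 1. The upper bound is a new argument, with no duality, mixing measure, optimisation over prices or case distinction. The lower bound uses the same two convexity inequalities as [1], but a change of variables reduces the calculation to one line.
- Section 3 shows that the optimal rule is unique, which is not proved in [1].
- Section 4 reproves the other three theorems of [1] by the same method.

Sections 3 and 4 are not needed for Theorem 1. No result of [1] is used anywhere.

Proving minimaxity and admissibility through a differential inequality in the parameter is an idea of Hodges and Lehmann [2], who obtained such inequalities from the Cramér–Rao bound. Writing an MHR variable as a concave function of an exponential one is classical; see [3].

## 2. Proof of Theorem 1

Put $c=n/(n+1)$, and let $X_1,\dots,X_n$ be independent exponential variables of mean 1. Since $1+1/n=1/c$, every measurable $\varphi\ge0$ satisfies
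$$
\mathbb E\big[\varphi(X_1)e^{-\bar X}\big]
=\int_{\mathbb R_+^n}\varphi(x_1)\,e^{-(x_1+\dots+x_n)/c}\,dx
=c^n\,\mathbb E\,\varphi(cX_1). \tag{1}
$$

### The sample mean guarantees $c^{n+1}$

Let $F$ be MHR. Then $-\log S$ is increasing and convex on the support, so its inverse $g:[0,\infty)\to[0,\infty)$ is increasing and concave. As $S(g(x))=e^{-x}$, we may take $V_i=g(X_i)$.

Concavity gives $\bar V\le g(\bar X)$, and hence $S(\bar V)\ge e^{-\bar X}$. It also gives $g(cx)\ge c\,g(x)$, because $g(0)\ge0$. By symmetry and (1),
$$
\mathbb E[\bar V S(\bar V)]\ \ge\ \mathbb E\big[g(X_1)e^{-\bar X}\big]\ =\ c^n\,\mathbb E\,g(cX_1)\ \ge\ c^{n+1}\,\mathbb EV_1 .
$$

### No rule guarantees more

Fix any rule $P$, and let $F$ be exponential with rate $\theta$, which is MHR. Put $X_i=\theta V_i$ and $Y=\theta P$. The performance is $R(\theta)=\mathbb E[Ye^{-Y}]$, and the probability of a sale is
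$$
q(\theta)=\mathbb E\,e^{-Y}=\int_0^1\!\!\int_{\mathbb R_+^n}\theta^n e^{-\theta\,(p(v,\xi)+v_1+\dots+v_n)}\,dv\,d\xi .
$$
Differentiating under the integral gives
$$\theta q'(\theta)=\mathbb E\big[(n-n\bar X-Y)e^{-Y}\big].$$
(This is valid for every rule by dominated convergence: with $t=p+\sum v_i$ and $\theta\ge2a>0$, we have $te^{-\theta t}\le a^{-1}e^{-a\sum v_i}$.)

Now apply $1+z\le e^z$ with $z=Y-\bar X$, and then (1) with $\varphi=1$:
$$
(n+1)R(\theta)+\theta q'(\theta)
= n\,\mathbb E\big[(1+Y-\bar X)e^{-Y}\big]
\le n\,\mathbb E\,e^{-\bar X}
=(n+1)c^{n+1}. \tag{2}
$$
Suppose that $R(\theta)\ge c^{n+1}+\delta$ for some $\delta>0$ and all $\theta$. Then (2) gives $q'(\theta)\le-\delta/\theta$, so $q(\theta)\to-\infty$ as $\theta\to\infty$. This is impossible, because $q$ is a probability. $\qquad\blacksquare$

## 3. The equality case

Inequality (2) is tight only when $Y=\bar X$ almost surely, that is, when the price is the sample mean. This leads to uniqueness.

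**Theorem 2.** *If $T(P,F)\ge c^{n+1}$ for every exponential $F$, then $p(v,\xi)=\bar v$ for almost every $(v,\xi)$.*

*Proof.* Let $d(z)=1-(1+z)e^{-z}$. It vanishes at $0$ and increases strictly as $z$ moves away from $0$ in either direction. The slack in (2) is $nD(\theta)$, where
$$D(\theta)=\mathbb E\big[e^{-\bar X}d(Y-\bar X)\big].$$
The hypothesis therefore gives $0\le nD(\theta)\le-\theta q'(\theta)$. So $q$ is non-increasing and $\int_0^\infty D(\theta)\,d\theta/\theta\le1/n$.

It follows that $D\to0$ along some sequence $\theta\to0$ and along some sequence $\theta\to\infty$. For all $\varepsilon,M>0$,
$$
\Pr(|Y-\bar X|>\varepsilon)\le\frac1M+\frac{e^M D(\theta)}{\min\{d(\varepsilon),d(-\varepsilon)\}},
$$
where $1/M$ bounds $\Pr(\bar X>M)$. Hence $Y-\bar X\to0$ in probability along both sequences. Along both we then have
$$|q-c^n|=\big|\mathbb E[e^{-Y}-e^{-\bar X}]\big|\le\mathbb E\min\{1,|Y-\bar X|\}\to0.$$

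A monotone function with the same limit at both ends is constant. Thus $D\equiv0$, and $P=\bar V$ almost surely. The claim follows because the exponential density is positive. $\qquad\blacksquare$

## 4. The same method for $\lambda$-regular distributions

Fix $0<\lambda<1$. A distribution is *$\lambda$-regular* [6] if $f/S^{1+\lambda}$ is non-decreasing on its support. In this section $\inf_F$ ranges over this class. Let $V_{r:n}$ be the $r$-th smallest sample, and put
$$
L=(1-\lambda)^{1/\lambda},\qquad
C_r=\frac{1-\lambda}{\lambda}\Bigg(\prod_{k=n-r+1}^n\frac{k}{k+1-\lambda}-\frac{n+1-r}{n+1}\Bigg)\quad(0\le r\le n).
$$
Let $r^*$ be the largest $r\le n$ with $C_r>C_{r-1}$.

**Theorem 3.**

*(a) We have $\max_r\inf_F T(V_{r:n},F)=C_{r^*}\ge L-\dfrac2{n+1}$. Moreover, $r^*/n\to1-L$ as $n\to\infty$.*

*(b) Every rule satisfies $\inf_F T(P,F)\le L-\dfrac{(1-\lambda)L}{4n+2}$.*

*(c) For $n=1$, the best guarantee of a deterministic rule is $\dfrac{1-\lambda}{4-2\lambda}$, attained by $P=V_1$.*

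Parts (a) and (b) contain the two theorems and the corollary of [1, Section 5], including $C_{r^*}=L-\Theta(1/n)$. The gap below $L$ proved there is
$$
\frac1{384(1-\lambda)n}\Big(1+\frac{5\lambda}{4(1-\lambda)}\Big)^{-1/\lambda-2}\le\frac{(1-\lambda)L}{384\,n},
$$
so the gap in (b) is at least 64 times as large. Part (c) is the theorem of [1, Section 4]. The proof there uses hypergeometric functions and assumes that $\lim_{t\to0}p(t)/t$ exists. We need neither.

### Set-up

We replace the exponential distribution by the one with survival function
$$s(x)=\Big(1+\frac{\lambda x}{1-\lambda}\Big)^{-1/\lambda}.$$
From now on the $X_i$ are independent with this distribution. They have mean 1, and the variables $U_i=s(X_i)$ are uniform on $[0,1]$.

If $F$ is $\lambda$-regular, then $\frac{1-\lambda}\lambda(S^{-\lambda}-1)$ is increasing and convex on the support. As before, its inverse $g$ is non-negative, increasing and concave, and we may take $V_i=g(X_i)$.

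For the upper bounds we use the $\lambda$-regular samples $V_i=X_i/\theta$. With $Y=\theta P$, the performance is $R(\theta)=\mathbb E[Ys(Y)]$. Let $\psi$ be a smooth function with $\psi(y)$ and $y\psi'(y)$ bounded, and put $q(\theta)=\mathbb E\,\psi(Y)$. Differentiating under the integral gives
$$
\theta q'(\theta)=\mathbb E\big[Y\psi'(Y)+Z\psi(Y)\big],\qquad
Z=\sum_{i=1}^n\frac{(1+\lambda)U_i^\lambda-1}{\lambda}. \tag{3}
$$
Here $Z$ is $\theta\,\partial_\theta$ of the logarithm of the joint density of the samples. It is bounded, which justifies the differentiation. Its summands have mean zero, and $\mathbb EZ^2=n/(1+2\lambda)\le n$.

Since $q$ is bounded, the last step of Section 2 gives
$$
\inf_\theta\theta q'(\theta)\le0\le\sup_\theta\theta q'(\theta). \tag{4}
$$

### Proof of (a)

Add the buyer's value to the sample. A sale at price $V_{r:n}$ occurs exactly when the buyer is among the top $n+1-r$ of the $n+1$ values. The price is then the $r$-th smallest of these values. Ranks are independent of order statistics, so
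$$
T(V_{r:n},F)=\frac{n+1-r}{n+1}\cdot\frac{\mathbb E\,g(X_{r:n+1})}{\mathbb E\,g(X_1)}. \tag{5}
$$

*Upper bound.* Let $m_r=\mathbb EX_{r:n+1}$, with $m_0=0$. The density of $X_{r:n+1}$ relative to that of $X_1$ is
$$w=r\binom{n+1}r(1-s)^{r-1}s^{n+1-r}.$$
The Beta integral gives
$$
\pi_r:=1+\frac{\lambda m_r}{1-\lambda}=\mathbb E\big[s(X_{r:n+1})^{-\lambda}\big]=\prod_{j=n+2-r}^{n+1}\frac j{j-\lambda}.
$$
Thus for $g(x)=x$, expression (5) equals $\frac{n+1-r}{n+1}m_r=C_r$. From $(n+2-r)\pi_{r-1}=(n+2-r-\lambda)\pi_r$ we obtain
$$
C_r-C_{r-1}=\frac{(1-\lambda)(1-m_r)}{n+1}.
$$
The $m_r$ increase and $m_1<1$. So $r^*$ is the last index with $m_r<1$, and it maximises $C_r$. No order statistic can therefore guarantee more than $C_{r^*}$.

*Lower bound.* We use the classical two-crossing argument for concave functions (compare [4]). Take $r=r^*$ and $m=m_r\in(0,1)$. The function $w$ is continuous and unimodal, vanishes at infinity, and has $\mathbb E\,w(X_1)=1>m$. Hence $\{w\ge m\}$ is an interval $[a,b]$ with $a<b$.

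Let $\ell(x)=\alpha+\beta x$ agree with $g$ at $a$ and $b$. By concavity, $g\ge\ell$ on $[a,b]$ and $g\le\ell$ outside $(a,b)$. In particular $\alpha\ge g(0)\ge0$. Evaluating all functions at $X_1$,
$$
\mathbb E[(w-m)g]\ \ge\ \mathbb E[(w-m)\ell]\ =\ \alpha(1-m)\ \ge\ 0 .
$$
So $\mathbb E\,g(X_{r:n+1})\ge m\,\mathbb E\,g(X_1)$, and (5) is at least $C_{r^*}$.

*Asymptotics.* Note that $m_r\ge1$ exactly when $\pi_r\ge L^{-\lambda}$. Since $\mathbb E\,s(X_{r:n+1})=1-r/(n+2)$, Jensen's inequality gives $\pi_r\ge(1-r/(n+2))^{-\lambda}$.

Take $r=\lceil(n+2)(1-L)\rceil$. If $r\le n$, then $m_r\ge1$, so
$$
C_{r^*}\ge\frac{n+1-r}{n+1}\ge L-\frac2{n+1}.
$$
If $r>n$, the same display holds because its middle term is non-positive.

Finally, if $r/n\to t\in(0,1)$, then
$$\log\pi_r=\lambda\sum_{j=n+2-r}^{n+1}\frac1j+O(1/n)\to-\lambda\log(1-t).$$
This limit crosses $\log L^{-\lambda}$ at $t=1-L$, so $r^*/n\to1-L$. $\qquad\blacksquare$

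### Proof of (b)

Take $\psi(y)=(y-1)/(y+1)$, so that $y\psi'=(1-\psi^2)/2$. Inserting $Z\psi\ge-Z^2/(4n)-n\psi^2$ into (3) gives
$$\theta q'(\theta)\ge\tfrac14-\big(n+\tfrac12\big)\,\mathbb E[\psi(Y)^2].$$
By (4), $\sup_\theta\mathbb E[\psi(Y)^2]\ge1/(4n+2)$. It therefore suffices to show that
$$
y\,s(y)\ \le\ L\big(1-\psi(y)^2\big)^{1-\lambda}\ \le\ L-(1-\lambda)L\,\psi(y)^2 .
$$
The second inequality is Bernoulli's. The first is an equality at $y=0$ and $y=1$. For $y>0$, the ratio of its left side to its right side has logarithmic derivative
$$
\frac{(1-\lambda)(1-y)}{y}\Big(\frac1{1-\lambda+\lambda y}-\frac1{1+y}\Big).
$$
This has the sign of $1-y$, so the ratio is largest at $y=1$. $\qquad\blacksquare$

### Proof of (c)

By (a) with $n=1$, the rule $P=V_1$ guarantees $C_1=(1-\lambda)/(4-2\lambda)$. Now let $P=p(V_1)$ be any deterministic rule.

Suppose first that $B=\{x:p(x)>x+\delta\}$ has positive measure for some $\delta>0$. By Lebesgue's density theorem, for every $\varepsilon>0$ there is an interval shorter than $\delta$ of which $B$ fills a fraction at least $1-\varepsilon$. The uniform distribution on this interval is $\lambda$-regular, and under it no sale occurs when $V_1\in B$. No price earns more than $\mathbb EV_1$, so $T(P,F)\le\varepsilon$. Such a rule has guarantee zero.

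We may therefore assume that $p(x)\le x$ almost everywhere. For $V_1=X_1/\theta$, this means $W:=s(Y)\ge U:=U_1$ almost surely. Take $\psi=s^{1-\lambda}$, for which $\psi'=-s$. Since $Ys(Y)=\frac{1-\lambda}\lambda(W^{1-\lambda}-W)$, equation (3) gives
$$
2R(\theta)+\theta q'(\theta)=\frac1\lambda\,\mathbb E\Big[\big((1+\lambda)U^\lambda-\lambda\big)W^{1-\lambda}-(1-\lambda)W\Big].
$$
The bracket is non-increasing in $W$ for $W\ge U$, because $(1+\lambda)U^\lambda-\lambda\le U^\lambda\le W^\lambda$. Replacing $W$ by $U$ yields
$$
2R(\theta)+\theta q'(\theta)\le\mathbb E\big[2U-U^{1-\lambda}\big]=\frac{1-\lambda}{2-\lambda}.
$$
By (4), $\inf_\theta R(\theta)\le(1-\lambda)/(4-2\lambda)$. $\qquad\blacksquare$
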